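\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{recall}[lemma]{Recollection}
\newtheorem{construction}[lemma]{Construction}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\co}{\mathcal{O}}
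\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}

\title[Varieties which lift to $\BP{n-1}$ but not to $\BP{n}$]{Smooth projective varieties which lift to $\BP{n-1}$ but not to $\BP{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $n\geq 1$, we construct a smooth projective variety $X$ over $\FF_p$ such that $\QCoh(X)$ has a smooth and proper lift to $\BP{n-1}$, but has no lift to $\BP{n}$. This answers a question of Devalapurkar at all primes and heights. The varieties are $\PP^1$-bundles over Godeaux-Serre varieties. They are indexed by homology classes of a finite group, and both the lifts and the obstructions come from Steenrod's realization problem for these classes. We also show that $\THH(X;\omega_X)$ has torsion for the B\"okstedt class, which a smooth and proper lift to $\MU$ would forbid.
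\end{abstract}

\maketitle

Serre showed in \cite{serre61} that a smooth projective variety in characteristic $p$ need not lift to characteristic zero. Deligne and Illusie \cite{DI} later found that a lift, even modulo $p^2$, forces the Hodge-de Rham spectral sequence to degenerate in dimensions below $p$. By a theorem of Petrov \cite{petrov}, some bound on the dimension is needed.

Building on work of Mathew \cite{mathew}, Devalapurkar \cite{dev} placed liftability to $\Z_p=\BP{0}$ at the bottom of an infinite sequence of conditions. He proved that if $\QCoh(X)$ has a smooth and proper lift to $\BP{n-1}$, then the noncommutative Hodge-de Rham spectral sequence of $X$ degenerates as soon as $\dim(X)<p^n$. This leaves open whether the conditions are different from one another. In \cite[Remark 7]{dev}, he asks for a smooth and proper $\BP{n-1}$-linear $\infty$-category with no smooth and proper lift to $\BP{n}$. We will show that examples exist at every height, and that they occur among smooth projective varieties.

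\begin{recall}\label{conventions}
We write $\MU$ for the $p$-completed complex cobordism spectrum. Hahn and Wilson \cite[Section 2]{HW} construct a tower $\cdots\to\BP{n}\to\BP{n-1}\to\cdots$ of $\E{3}$-$\MU$-algebras, which we also $p$-complete. If $R$ is an $\E{2}$-ring, an \emph{$R$-linear category} will mean a left $\LMod_R$-module in presentable $\infty$-categories. It is \emph{smooth and proper} if it has a compact generator whose endomorphism algebra is perfect both as an $R$-module and as a bimodule over itself. Given $R\to\FF_p$, a \emph{lift} of an $\FF_p$-linear category $\cC$ is an $R$-linear category $\cD$ with $\FF_p\otimes_R\cD\simeq\cC$.

Let $Q_i$ be the Milnor operation of degree $2p^i-1$. The mod $p$ cohomology of $\BP{n}$ is the quotient of the Steenrod algebra by the left ideal generated by $Q_0,\dots,Q_n$. Consequently, $\pi_\ast(\FF_p\otimes_{\BP{n}}\FF_p)$ is an exterior algebra on classes of degree $2p^i-1$ for $0\leq i\leq n$, and the $\BP{n}$-linear self-maps of $\FF_p$ form the exterior subalgebra of the Steenrod algebra generated by $Q_0,\dots,Q_n$.

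By B\"okstedt's theorem, $\pi_\ast\THH(\FF_p)=\FF_p[\sigma]$ with $|\sigma|=2$. If $A$ is an $\FF_p$-algebra and $M$ is an $\FF_p$-linear $A$-bimodule, then $\THH(A;M)/\sigma\simeq\HH(A/\FF_p;M)$.
\end{recall}

Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be a prime and let $n\geq1$. There is a smooth projective $\Z_p$-scheme $\fX$, with geometrically connected special fiber $X$, such that:
\begin{enumerate}
\item $\QCoh(\fX)$ lifts to a smooth and proper $\BP{n-1}$-linear category.
\item $\QCoh(X)$ has no lift of any kind to $\tau_{\leq 2p^n-2}\BP{n}$. In particular, it has no lift to $\BP{n}$, to $\MU$, or to the sphere.
\item $\pi_\ast\THH(X;\omega_X)$ has nonzero $\sigma$-torsion.
\end{enumerate}
\end{theorem}

Extensions of line bundles are classified by $\rH^1$, while the classes which distinguish $\BP{n-1}$ from $\BP{n}$ in topology have large degree. Serre duality closes this gap. If a $d$-dimensional variety $Y$ approximates the classifying space $BG$, then $\rH^1(Y;\omega_Y)$ is the \emph{homology} group $\rH_{d-1}(BG;\FF_p)$. We will deduce (a) and (b) from the following statement about the resulting $\PP^1$-bundles.

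\begin{theorem}\label{family}
Let $q\geq1$ and $d>q+1$. Let $G$ be a finite group with abelian Sylow $p$-subgroups such that $\rH^i(BG;\FF_p)=0$ for $0<i\leq q+1$. There is a smooth, projective, geometrically connected $\FF_p$-scheme $Y$ of dimension $d$, and an isomorphism $\rH^1(Y;\omega_Y)\cong\rH_{d-1}(BG;\FF_p)$, with the following property. Let $c$ be a nonzero class in this group, let
$$0\to\omega_Y\to V_c\to\co_Y\to0$$
be the corresponding extension, and put $X_c=\PP(V_c)$. Let $R$ be a connective $\E{3}$-$\MU$-algebra with $\pi_0R=\Z_p$.
\begin{enumerate}
\item Suppose that $\pi_\ast R$ is even and degreewise finite free over $\Z_p$, and that $c$ lifts to $R_{d-1}(BG)$. Then $X_c$ lifts to a smooth projective $\Z_p$-scheme $\fX$ such that $\QCoh(\fX)$ has a smooth and proper lift to $R$.
\item Suppose that $\QCoh(X_c)$ lifts to $R$. Then $\theta(c)=0$ for every $R$-module map $\theta:\FF_p\to\Sigma^i\FF_p$ with $0<i\leq q$.
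\end{enumerate}
\end{theorem}

\begin{remark}
Milnor operations on Godeaux-Serre varieties \cite{serre58} go back to the work of Atiyah and Hirzebruch \cite{AH} on the integral Hodge conjecture, which Totaro \cite{totaro} recast in terms of $\MU$. Quick \cite{quick} used iterated Milnor operations in the cohomology of elementary abelian groups to find non-algebraic classes at every stage of the Brown-Peterson tower. Our class $c$ is a homological version of his. Those results concern lifts of cohomology classes on a complex variety; here the class obstructs a lift of the variety itself. The use of the rigidity of \'etale covers to control all lifts at once is due to Serre \cite{serre61}.

Lifts of schemes to $\E{\infty}$-schemes are known to be obstructed by $\delta$-structures; see \cite[Proposition 12]{dev} and \cite{szafarczyk}. That obstruction does not apply to categories. In the positive direction, Rezchikov \cite[Theorem 9.1]{rezchikov} lifts algebras with bounded Hochschild cohomology to the sphere after inverting small primes.
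\end{remark}

\begin{remark}\label{scope}
In \cite{dev} and \cite{mathew}, a lift yields degeneration by ruling out $\sigma$-torsion. The map $\THH(\MU)\to\THH(\FF_p)$ factors through $\FF_p$ (see the proof of \cite[Proposition 9]{dev}), so a smooth and proper lift to $\MU$ makes $\THH(X;\omega_X)$ a free $\THH(\FF_p)$-module. Theorem \ref{main}(c) says that no finite height has this effect.

We do \emph{not} produce a smooth proper variety which lifts to $\BP{n-1}$ and whose Hodge-de Rham spectral sequence fails to degenerate. For $n\geq2$, we do not know whether one exists. See also Remark \ref{invisible}.
\end{remark}

We begin by choosing the group and the homology class. The vanishing range below is due to Quillen \cite{quillen}.

\begin{lemma}\label{group}
Let $r=2p^n+1$ and $G=\FF_{p^r}\rtimes\FF_{p^r}^\times$. Then $\rH^i(BG;\FF_p)=0$ for $0<i\leq2p^n$. There are classes $c\in\rH_\ast(BG;\FF_p)$ of arbitrarily large degree which lift to $\BP{n-1}_\ast(BG)$ and satisfy $Q_nc\neq0$.
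\end{lemma}

\begin{proof}
Put $E=\FF_{p^r}$ and $T=\FF_{p^r}^\times$, so that $\rH^\ast(BG;\FF_p)=\rH^\ast(BE;\FF_p)^T$. The weights of $T$ on the algebra generators of $\rH^\ast(BE;\overline{\FF}_p)$ are the $\chi^{p^j}$, where $\chi$ generates the character group of $T$. A monomial of degree $i>0$ therefore has weight $\chi^w$, where $w$ is a nonempty sum of at most $i$ powers of $p$. Carrying cyclically in base $p$ shows that such a sum can be divisible by $p^r-1$ only if it has at least $r(p-1)$ terms. This proves the vanishing.

Let $a_0,\dots,a_n\in\rH^1(BE;\FF_p)$ be linearly independent, and put $t_j=Q_0a_j$. The $Q_i$ are derivations which kill the Bocksteins of degree one classes, and $Q_ia_j=t_j^{p^i}$. Hence $Q=Q_0\cdots Q_n$ sends $a_0\cdots a_n$ to $\pm\det(t_j^{p^i})\neq0$. Extend $Q$ linearly to $\overline{\FF}_p$, and choose a homogeneous $T$-eigenvector $x$ with $Qx\neq0$. Let $t$ be an eigenvector in the span of the Bocksteins of degree one classes. It is a nonzerodivisor, and its weight generates the character group. So $t^mx$ is $T$-invariant for infinitely many $m$, and $Q(t^mx)=t^mQx\neq0$. Dually, there are classes $b\in\rH_\ast(BG;\FF_p)$ of arbitrarily large degree with $Qb\neq0$.

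Set $c=Q_0\cdots Q_{n-1}b$, so that $Q_nc\neq0$. As a $\BP{n-1}$-module, $\FF_p$ is the Koszul complex on $p,v_1,\dots,v_{n-1}$. Let $h$ be the dimension of its top cell. The composite
$$\FF_p\to\Sigma^h\BP{n-1}\to\Sigma^h\FF_p$$
of the projection to that cell with reduction is a nonzero $\BP{n-1}$-linear map of the top possible degree. By Recollection \ref{conventions}, it is a unit multiple of $Q_0\cdots Q_{n-1}$. Thus $c$ lifts to $\BP{n-1}_\ast(BG)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b), given Theorem \ref{family}]
Let $q=2p^n-1$. Take $G$ and $c$ from Lemma \ref{group}, with $c$ of degree $d-1>q$, and put $X=X_c$. Part (a) is Theorem \ref{family}(a) for $\BP{n-1}$. For part (b), let $R=\tau_{\leq q-1}\BP{n}$. The fiber of $\BP{n}\to R$ is $(q+1)$-connective, so $\FF_p\otimes_{\BP{n}}\FF_p\to\FF_p\otimes_R\FF_p$ is an isomorphism on $\pi_q$. Hence $Q_n$ is $R$-linear. Since $Q_nc\neq0$, Theorem \ref{family}(b) shows that there is no lift to $R$.
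\end{proof}

From now on, fix $q$, $d$, and $G$ as in Theorem \ref{family}. The variety $Y$ comes from the Godeaux-Serre construction, applied to a permutation representation.

\begin{construction}\label{GS}
Let $I$ be a finite free $G$-set with an even number of orbits, and with cardinality $N>2d$. Then $G$ acts on $\PP^{N-1}$ by permuting the coordinates $(x_i)_{i\in I}$. The eigenspaces of a nontrivial element of $G$ have dimension at most $N/2$. So the locus in $\PP^{N-1}_{\FF_p}$ where the action is not free has codimension greater than $d$.

Embed $\PP^{N-1}_{\FF_p}/G$ in a projective space by invariant forms. By Poonen's Bertini theorem \cite[Theorem 1.2]{poonen}, there are hypersurfaces of every large degree which meet a given smooth quasiprojective subscheme transversally and avoid a given finite set of closed points outside it. Apply this $m=N-1-d$ times, each time avoiding one point on each remaining component of the image of the nonfree locus. We obtain invariant forms $f_1,\dots,f_m$, of degrees $d_1,\dots,d_m$, which cut out a smooth complete intersection $Y'\subseteq\PP^{N-1}_{\FF_p}$ with free $G$-action. We may assume that $l=\sum d_j-N$ is positive.

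Invariant forms are linear combinations of orbit sums of monomials, so the $f_j$ lift to invariant forms over $\Z_p$. These cut out a scheme $\fY'$ which, by properness, is smooth over $\Z_p$ with free $G$-action. Put $\fY=\fY'/G$ and $Y=Y'/G$. The bundles $\co(a)$ descend to $\fY$, and $\omega_{\fY}=\co(l)$.

On the complete intersections $\fY'$ and $Y'$, the bundle $\co(a)$ has cohomology only in degrees $0$ and $d$. Its $\rH^0$ vanishes for $a<0$, and its $\rH^d$ vanishes for $a>l$. In particular,
\begin{equation}\label{vanishing}
\rH^i(Y;\co_Y)\cong\rH^i(BG;\FF_p)\quad\text{and}\quad\rH^i(Y;\omega_Y^{-1})=0\qquad\text{for }i<d.
\end{equation}
\end{construction}

\begin{prop}\label{liftY}
The category $\QCoh(\fY)$ lifts to a smooth and proper $\MU$-linear category $\cY$.
\end{prop}

\begin{proof}
Let $S=\MU\otimes\Sigma^\infty_+\mathbf{N}^I$ be the flat polynomial algebra on the $x_i$. It is a graded $\E{\infty}$-ring with $G$-action. Each graded piece of $S^{hG}$ is a finite sum of spectra $\MU^{BH}$, one for each orbit of monomials, where $H$ is the stabilizer. These have even homotopy, by Landweber's theorem for abelian groups \cite{landweber} and the transfer from a Sylow subgroup. The class $1\in\MU^0(BH)$ lifts the orbit sum, so each $f_j$ lifts to $\pi_0S^{hG}$.

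Let $\Sph[y_j]$ be the flat polynomial algebra over the sphere on a class of weight $d_j$. It is built from the free graded $\E{2}$-algebra on $y_j$ by attaching even cells; see \cite[Section 3]{ABM} and \cite[Appendix B]{wagner}. So $y_j\mapsto f_j$ extends to a graded $\E{2}$-map $\Sph[y_j]\to S^{hG}$. The tensor product over $S$ of the algebras $S\otimes_{\Sph[y_j]}\Sph$ is then a graded $G$-equivariant $\E{1}$-$S$-algebra, whose underlying module is the Koszul complex $S/(f_1,\dots,f_m)$. This is an equivariant version of the main result of \cite{HWq}.

Let $P=\operatorname{Proj}S$ be flat projective space over $\MU$ (see \cite[Section 5.4]{SAG}). The algebra just constructed defines an $\E{1}$-algebra $\co$ in $\QCoh(P)^{hG}$. It is flat over $\MU$, and $\Z_p\otimes_\MU\co=\co_{\fY'}$. Define
$$\cY=\LMod_\co(\QCoh(P)^{hG}).$$
Then $\Z_p\otimes_\MU\cY\simeq\QCoh(\fY')^{hG}\simeq\QCoh(\fY)$. The induced object $T=G_+\otimes\bigoplus_{a=0}^{N-1}\co(a)$ is a compact generator. Its endomorphism algebra is a finite sum of the perfect $\MU$-modules $\Gamma(P;\co(a))$, so $\cY$ is proper.

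For smoothness, cover $P$ by finitely many $G$-stable affine opens. Then $\cY$ is a finite limit of module categories over the connective rings $C_U=\co(U)\rtimes G$, where $U$ runs over the intersections of these opens. Likewise, $\cY\otimes_\MU\cY^\vee$ is a finite limit of categories of $(C_U,C_{U'})$-bimodules, and the identity functor has components $C_{U\cap U'}$. It is enough to see that these components are perfect. A connective module over a connective ring is perfect if its base change to $\pi_0$ is. After that base change, the assertion is that the diagonal of the smooth scheme $\fY$ is a perfect complex.
\end{proof}

Write $\omega=\co(l)\in\cY$. Below, $\Hom$ denotes a mapping spectrum, and tensor products with $\MU$-modules are taken over $\MU$.

\begin{lemma}\label{homology}
For a connective $\MU$-module $L$ and $i\geq1$, there is a natural isomorphism
$$\pi_{-i}\Hom_\cY(\co,L\otimes\omega)\cong L_{d-i}(BG).$$
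If $L$ is an $\FF_p$-module, it takes multiplication by $e\in\rH^\ast(BG;\FF_p)$ to the cap product with $e$. Moreover, $\rH^i(\fY;\co(a))=0$ for $i>0$ and $a>l$.
\end{lemma}

\begin{proof}
Let $U\subseteq P$ be a $G$-stable affine open. As $G$ acts freely on $\fY'$, the ring $\pi_0\co(U)$ has an element of trace $1$. Its transfer is a unit in $\co(U)^{hG}$, so $\co(U)^{tG}=0$. A finite \v{C}ech resolution now shows that the norm map
$$\Gamma(P;F)_{hG}\to\Gamma(P;F)^{hG}=\Hom_\cY(\co,F)$$
is an equivalence for every $F\in\cY$. For $F=\co_{\fY'}(a)$ with $a>l$, the source is connective. This gives the last assertion.

Projection to the top cell of the Koszul complex is a map $\omega\to\Sigma^m\co_P(-N)$. The local cohomology of $S$ at the origin is $\bigotimes_{i\in I}\fib(\MU[x_i]\to\MU[x_i^{\pm1}])$. Its part of weight $-N$ gives an equivariant equivalence
$$\Gamma(P;\co_P(-N))\simeq\Sigma(\Sigma^{-1}\MU)^{\otimes I}.$$
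The real representation $\mathbf{R}^I$ has a complex structure, since $I$ has an even number of orbits. The Thom isomorphism therefore identifies the right side with $\Sigma^{1-N}\MU$, with trivial action. We obtain an equivariant map $\Gamma(P;\omega)\to\Sigma^{-d}\MU$. Its fiber is perfect over $\MU$ and base changes to $\rH^0(\fY';\co(l))$, so the fiber is connective. Tensoring with $L$ and taking homotopy orbits gives the isomorphism.

Finally, $e$ acts as a natural transformation on $\FF_p$-modules with $G$-action. It induces the cup product on fixed points and the cap product on orbits, and it commutes with both maps used above.
\end{proof}

The category $\cY$ is not monoidal. To build a $\PP^1$-bundle over it, we must therefore promote an extension of $\co$-modules to an extension of bimodules. Let $Z(L)$ be the spectrum of maps $\co\to L\otimes\omega$ of $\co$-bimodules in $\QCoh(P)^{hG}$. Forgetting the right action and applying Lemma \ref{homology} gives a map
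$$\gamma:\pi_{-1}Z(L)\to L_{d-1}(BG).$$

\begin{lemma}\label{central}
The map $\gamma$ is bijective for $L=\FF_p$ and for $L=\Z_p$. If $R$ is as in Theorem \ref{family}(a), then the image of $\gamma$ for $L=R$ contains the reduced homology $\widetilde{R}_{d-1}(BG)$.
\end{lemma}

\begin{proof}
Let $D(L)$ be the cofiber of $Z(L)\to\Hom_\cY(\co,L\otimes\omega)$. The normal bundle of $\fY'$ in $\PP^{N-1}$ is $\mathcal{N}=\bigoplus_j\co(d_j)$, equivariantly. The derived tensor square of $\co_{\fY'}$ over $\co_{\PP^{N-1}}$ has homotopy sheaves $\bigwedge^\ast\mathcal{N}^\vee$. By Koszul duality, the complex of sheaves of bimodule maps $\co_{\fY'}\to\co_{\fY'}(l)$ has cohomology $\Sym^j(\mathcal{N})(l)$ in degree $2j$, and none in odd degrees.

For $j\geq1$, this sheaf is a sum of bundles $\co(a)$ with $a>l$. These have no higher cohomology on $\fY$, by Lemma \ref{homology}. So the only homotopy groups of $D(\Z_p)$ are
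$$\pi_{1-2j}D(\Z_p)=\rH^0(\fY;\Sym^j(\mathcal{N})(l)),\qquad j\geq1.$$
They are torsionfree and lie in odd degrees. In particular, $\pi_0D(\Z_p)=\pi_0D(\FF_p)=0$, so $\gamma$ is injective for $\Z_p$ and $\FF_p$. It is surjective in these two cases because a module over a commutative ring is a bimodule.

Now $D(R)=\lim_iD(\tau_{\leq i}R)$, and the layers of this tower are finite sums of even shifts of $D(\Z_p)$. Hence $\pi_\ast D(R)$ is torsionfree. Since $\widetilde{R}_{d-1}(BG)$ is torsion, it maps to zero in $\pi_{-1}D(R)$.
\end{proof}

\begin{construction}\label{gluing}
Let $\Lambda$ be a connective $\E{2}$-$\MU$-algebra, and put $\cY_\Lambda=\Lambda\otimes_\MU\cY$. We keep the names $\co$, $\omega$, and $T$ for the base changes of these objects. A class $z\in\pi_{-1}Z(\Lambda)$ defines a cofiber sequence of $\Lambda$-linear endofunctors of $\cY_\Lambda$,
$$\omega\otimes_\co-\ \longrightarrow\ V_z\ \longrightarrow\ \mathrm{id}.$$
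Let $\cC_z$ be the $\Lambda$-linear category of triples $(E_1,E_2,V_zE_2\to E_1)$ with $E_1,E_2\in\cY_\Lambda$. It receives fully faithful functors $i_1E=(E,0,0)$ and $i_2F=(V_zF,F,\mathrm{id})$, and
$$\Hom(i_1E,i_2F)=\Hom(E,V_zF),\qquad\Hom(i_2F,i_1E)=0.$$
The object $i_1T\oplus i_2T$ is a compact generator. Let $A_z$ be its endomorphism algebra. The construction commutes with base change along maps of $\E{2}$-$\MU$-algebras.

If $\Lambda$ is $\Z_p$ or $\FF_p$, then by Lemma \ref{central} the functor $V_z$ is tensor product with the rank two bundle $V$ whose extension class is $\gamma(z)$. Let $f$ be the projection from $\PP(V)$, normalized so that $f_\ast\co(1)=V$. The projective bundle theorem \cite{orlov} identifies $\cC_z$ with $\QCoh(\PP(V))$, in such a way that $i_1=f^\ast$ and $i_2=f^\ast(-)\otimes\co(1)$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{family}(a)]
Since $d-1>0$, the class $c$ has a lift to reduced $R$-homology. By Lemma \ref{central}, this lift is $\gamma(z)$ for some $z\in\pi_{-1}Z(R)$. Then $\Z_p\otimes_R\cC_z\simeq\QCoh(\fX)$, where $\fX$ is a $\PP^1$-bundle over $\fY$ with special fiber $X_c$.

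It remains to see that $\cC_z$ is smooth and proper. Let $B=\End_\cY(T)$. The algebra $A_z$ is triangular, with both diagonal entries equal to $R\otimes B$. Its off-diagonal entry $M$ is an extension of $R\otimes B$ by $R\otimes\Hom_\cY(T,\omega\otimes_\co T)$. Since $B$ is smooth and proper, $M$ is perfect over $R$ and perfect as a bimodule. So $A_z$ is proper. Its diagonal bimodule is the cofiber of a map from the bimodule induced from $M$ to the sum of the bimodules induced from the two diagonal entries. All three are perfect, so $A_z$ is smooth. (For dg algebras, this last step is in \cite{LS}.)
\end{proof}

A lift of $\QCoh(X_c)$ need not be of the form $\cC_z$. For instance, it could involve a different noncommutative lift of $Y$. The next proposition is what lets us exclude all lifts.

\begin{prop}\label{rigidity}
Let $\Lambda$ be an $\E{2}$-$\FF_p$-algebra with unit $\eta:\FF_p\to\Lambda$. Assume that $\pi_0\Lambda=\FF_p$ and that $\pi_i\Lambda=0$ unless $0\leq i\leq q$. Let $z\in\pi_{-1}Z(\Lambda)$ have reduction $z_0\in\pi_{-1}Z(\FF_p)$, and assume that $c=\gamma(z_0)$ is nonzero. If there is a $\Lambda$-linear equivalence
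$$\Phi:\cC_{\eta(z_0)}\xrightarrow{\ \sim\ }\cC_z$$
whose reduction along $\Lambda\to\FF_p$ is the identity of $\QCoh(X_c)$, then $\gamma(z)=\eta(c)$.
\end{prop}

We first show that the classes coming from $BG$ cannot be moved. Pullback along $Y\to BG$ sends $e\in\rH^j(BG;\FF_p)$ to $\rH^j(Y;\co_Y)$. In this way, $e$ acts naturally on all objects of $\cY_\Lambda\simeq\Lambda\otimes_{\FF_p}\QCoh(Y)$.

\begin{lemma}\label{etale}
Let $\Lambda$ be as in Proposition \ref{rigidity}, and let $\varphi$ be a colimit-preserving $\Lambda$-linear endofunctor of $\cY_\Lambda$ which reduces to the identity. Then $\varphi$ takes $e:\co\to\Sigma^j\co$ to $e:\varphi(\co)\to\Sigma^j\varphi(\co)$.
\end{lemma}

\begin{proof}
The composite $\QCoh(Y)\to\cY_\Lambda\xrightarrow{\varphi}\cY_\Lambda$ is given by a kernel $K$, which is a $\Lambda$-module in $\QCoh(Y\times Y)$. Its reduction is the structure sheaf of the diagonal $\Delta$. The finite Postnikov filtration of $\Lambda$ then shows that $K$ is supported on $\Delta$. We have $\varphi(\co)=\mathrm{pr}_{2\ast}K$, and the two maps to be compared are induced by the actions of $\mathrm{pr}_1^\ast e$ and $\mathrm{pr}_2^\ast e$ on $K$.

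Consider the \'etale cover $(Y'\times Y')/G\to Y\times Y$, where $G$ acts diagonally. The two pullbacks of the $G$-torsor $Y'\to Y$ to this cover are isomorphic, so $\mathrm{pr}_1^\ast e$ and $\mathrm{pr}_2^\ast e$ agree there. The diagonal copy of $Y'/G$ is open and closed in the preimage of $\Delta$. Removing the rest of that preimage gives an \'etale map $W\to Y\times Y$ which is an isomorphism over $\Delta$. By \'etale excision, pullback to $W$ is fully faithful on $\Lambda$-modules supported on $\Delta$. So the two actions on $K$ agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigidity}]
Write $\overline{E}$ for the reduction of an object $E$ of a $\Lambda$-linear category. The Postnikov filtration of $\Lambda$ shows that reduction is conservative. If $E$ is compact, it also gives a finite filtration of $\Hom(E,F)$ with graded pieces $\Sigma^i\pi_i\Lambda\otimes_{\FF_p}\Hom(\overline{E},\overline{F})$ for $0\leq i\leq q$. Hence:
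\begin{equation}\label{unique}
\text{if }\Ext^i(\overline{E},\overline{F})=0\text{ for }0<i\leq q+1,\text{ then }\pi_0\Hom(E,F)\xrightarrow{\ \sim\ }\Ext^0(\overline{E},\overline{F}).
\end{equation}
The image of $i_1$ consists of the triples with $E_2=0$, a condition which can be checked after reduction. So $\Phi i_1\simeq i_1\varphi$ for a functor $\varphi$ as in Lemma \ref{etale}.

Both $\cC_{\eta(z_0)}$ and $\cC_z$ contain compact objects $i_1\co$, $i_1\omega$, and $i_2\co$. They reduce to the line bundles $\co_{X_c}$, $f^\ast\omega_Y$, and $\co_{X_c}(1)$. Both categories also contain a morphism $u:i_1\omega\to i_2\co$, given by the first map in the cofiber sequence of Construction \ref{gluing}. For $i<d$, it follows from \eqref{vanishing} that the $i$th self-extension group of each of these line bundles is $\rH^i(BG;\FF_p)$, and that
$$\Ext^i(f^\ast\omega_Y,\co_{X_c}(1))=\rH^i(Y;V_c\otimes\omega_Y^{-1})\cong\rH^i(BG;\FF_p).$$
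These groups vanish for $0<i\leq q+1$. By \eqref{unique}, we may therefore identify the image under $\Phi$ of each of the three objects with the object of the same name, by an equivalence which reduces to the identity. With these identifications, \eqref{unique} also gives $\Phi(u)=u$ and $\pi_0\End(\co)=\FF_p$.

Let $s,s':\co\to\Sigma\omega$ be the morphisms of $\cY_\Lambda$ underlying $z$ and $\eta(z_0)$, respectively. In $\cC_{\eta(z_0)}$ we have $u\circ s'=0$. So in $\cC_z$ we have $u\circ\varphi(s')=0$. The sequence
$$\FF_p=\pi_0\End(\co)\xrightarrow{\ s\ }\pi_{-1}\Hom(\co,\omega)\xrightarrow{\ u\ }\pi_{-1}\Hom(\co,V_z\co)$$
is exact, so $\varphi(s')$ is a scalar multiple of $s$. Both reduce to $c\neq0$. Therefore $\varphi(s')=s$.

The $\FF_p$-module structure on $\Lambda$ gives a decomposition
$$\gamma(z)=\eta(c)+\gamma_1+\dots+\gamma_q,\qquad\gamma_i\in\pi_i\Lambda\otimes\rH_{d-1-i}(BG;\FF_p).$$
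Fix $0<i\leq q$ and $e\in\rH^{d-1-i}(BG;\FF_p)$. The class $e\cap c$ lies in $\rH_i(BG;\FF_p)=0$, so $s'\circ e=0$ by Lemma \ref{homology}. Applying $\varphi$ and using Lemma \ref{etale} gives $s\circ e=0$. In other words, $e\cap\gamma(z)=0$ in $\Lambda_i(BG)$. The component of this class in $\pi_i\Lambda\otimes\rH_0(BG;\FF_p)$ is $\pm\langle e,\gamma_i\rangle$. Since $e$ was arbitrary, $\gamma_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}(b)]
Since $R$ is an $\E{3}$-ring, base change along $R\to\FF_p$ is $\E{2}$-monoidal. So
$$\Lambda=\tau_{\leq q}(\FF_p\otimes_R\FF_p)$$
is an $\E{2}$-$\FF_p$-algebra, whose unit $\eta$ is the inclusion of the left factor. The inclusion $\eta'$ of the right factor is a map of $\E{2}$-$\MU$-algebras, and $\eta$ and $\eta'$ agree on $R$.

Let $z_0\in\pi_{-1}Z(\FF_p)$ correspond to $c$, and suppose that $\cC_{z_0}\simeq\FF_p\otimes_R\cD$. Base change along $\eta$ and $\eta'$ gives $\Lambda$-linear equivalences
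$$\cC_{\eta(z_0)}\simeq\Lambda\otimes_R\cD\simeq\cC_{\eta'(z_0)}.$$
The composite reduces to the identity, because the space of $\E{2}$-maps $R\to\FF_p$ is discrete. By Proposition \ref{rigidity}, $\eta'(c)=\eta(c)$.

Let $\theta:\FF_p\to\Sigma^i\FF_p$ be $R$-linear, with $0<i\leq q$. By adjunction, $\theta=\theta'\eta'$ for an $\FF_p$-linear map $\theta':\Lambda\to\Sigma^i\FF_p$. The composite $\theta'\eta$ is $\FF_p$-linear of positive degree, so it is zero. Thus $\theta(c)=\theta'\eta'(c)=\theta'\eta(c)=0$.
\end{proof}

This completes the proof of Theorem \ref{family}. The $\sigma$-torsion comes from a second application of Proposition \ref{rigidity}. We will find a square-zero extension which splits as an extension of ring spectra, but not as an extension of $\FF_p$-algebras.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Keep $q=2p^n-1$, $G$, $c$, and $X=X_c$ from the proof of (a) and (b). Put $R=\BP{n-1}$, and let $w\in\pi_{-1}Z(R)$ be the class used to lift $X$. Let
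$$\Lambda=\FF_p\otimes_{\BP{n}}R.$$
This is an $\E{2}$-$\FF_p$-algebra with one copy of $\FF_p$ in each of the degrees $0$ and $q$, and it receives an $\E{2}$-$\MU$-algebra map from $R$. Let $z\in\pi_{-1}Z(\Lambda)$ be the image of $w$. Write $A=\FF_p\otimes_RA_w$, which is Morita equivalent to $X$, and consider
$$A_z=\Lambda\otimes_RA_w\longrightarrow A.$$

\emph{This map has a section as a map of ring spectra.} The Postnikov truncation $\Lambda\to\FF_p$ is a square-zero extension of $\E{1}$-algebras in right $R$-modules, by \cite[Section 7.4.1]{HA}. The obstruction to a section lies in $\Ext^{q+2}_{\FF_p\otimes_R\FF_p}(\FF_p,\FF_p)$. As $\pi_\ast(\FF_p\otimes_R\FF_p)$ is exterior on classes of odd degree, these Ext groups are concentrated in even degrees. But $q+2$ is odd. So there is a section, and we may tensor it with $A_w$ over $R$.

\emph{It has no section as a map of $\FF_p$-algebras.} A section would induce an equivalence $\Lambda\otimes_{\FF_p}A\to A_z$ of $\Lambda$-algebras which reduces to the identity. Proposition \ref{rigidity} would give $\gamma(z)=\eta(c)$. Mapping $\Lambda$ to $\FF_p\otimes_{\BP{n}}\FF_p$, we would find that the left and right units agree on $c$. As in the proof of Theorem \ref{family}(b), this would force $Q_nc=0$.

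Now $\Lambda\to\FF_p$ is also a square-zero extension of $\E{2}$-$\FF_p$-algebras. Base changing $A_z$ around the corresponding pullback square exhibits $A_z\to A$ as a square-zero extension of $\FF_p$-algebras by $\Sigma^qA$. It is classified by an element of $\Ext^{q+1}_{A\otimes A^{\mathrm{op}}}(J,A)$, where $J=\fib(A\otimes_{\FF_p}A\to A)$. We have just shown that this element is nonzero. There is an exact sequence
$$\pi_{-q-1}A\to\Ext^{q+1}_{A\otimes A^{\mathrm{op}}}(J,A)\to\HH^{q+2}(A/\FF_p;A).$$
The first group vanishes, since $A$ is built by extensions from the complexes $\Gamma(Y';\co(a))$ and $0<q+1<d$. So we obtain a nonzero class $o\in\HH^{q+2}(A/\FF_p;A)$. An extension splits after pullback to itself, so $o$ maps to zero in $\HH^{q+2}(A_z/\FF_p;A)$.

Taking $\FF_p$-linear duals, we see that the bottom map in the commutative square
$$\begin{array}{ccc}
\THH(A_z;A^\vee)&\longrightarrow&\THH(A;A^\vee)\\[2pt]
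\downarrow&&\downarrow\\[2pt]
\HH(A_z/\FF_p;A^\vee)&\longrightarrow&\HH(A/\FF_p;A^\vee)
\end{array}$$
is not surjective on homotopy. The top map is surjective, because $A_z\to A$ has a section as a map of ring spectra. Hence the right vertical map is not surjective. This map is reduction modulo $\sigma$, so $\pi_\ast\THH(A;A^\vee)$ has nonzero $\sigma$-torsion. Finally, Serre duality identifies the bimodule $A^\vee$ with $\omega_X[\dim X]$.
\end{proof}

\begin{remark}\label{invisible}
The obstruction in Theorem \ref{main}(b) is not seen by the usual invariants. Scaling $c$ gives a smooth projective family over $\mathbf{A}^1$ with nonzero fibers isomorphic to $X_c$ and with special fiber $\PP(\omega_Y\oplus\co_Y)$. The category of the special fiber has a smooth and proper lift to $\MU$: take $z=0$ in Construction \ref{gluing}. The two varieties are birational, and each has the noncommutative motive of two copies of $Y$. So liftability to $\BP{n}$ is not an open condition in families, and it is determined neither by the birational class nor by the motive.

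Since $\QCoh(Y)$ lifts to every $\BP{n}$, the Tate spectral sequence of $Y$ degenerates by \cite[Proposition 3]{dev}. The same is then true of $X_c$. Thus degeneration, even together with a smooth and proper lift to $\BP{n-1}$, does not imply the existence of a lift to $\BP{n}$.
\end{remark}

\begin{remark}
We have not tried to make $\dim(X)$ small. The class $o$ above is a nonzero element of $\HH^{2p^n+1}(X/\FF_p)$, and this group vanishes when $\dim(X)\leq p^n$. It would be interesting to know whether there are examples of dimension $p^n+1$.
\end{remark}

\begin{thebibliography}{ABM23}

\bibitem[ABM23]{ABM} C. Ausoni, H. \"O. Bay{\i}nd{\i}r, and T. Moulinos. Adjunction of roots, algebraic $K$-theory and chromatic redshift. arXiv:2211.16929.

\bibitem[AH62]{AH} M. F. Atiyah and F. Hirzebruch. Analytic cycles on complex manifolds. \emph{Topology} 1 (1962), 25--45.

\bibitem[Dev23]{dev} S. K. Devalapurkar. Lifting to truncated Brown-Peterson spectra and Hodge-de Rham degeneration in characteristic $p>0$. arXiv:2303.00739.

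\bibitem[DI87]{DI} P. Deligne and L. Illusie. Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham. \emph{Invent. Math.} 89 (1987), 247--270.

\bibitem[HW18]{HWq} J. Hahn and D. Wilson. Quotients of even rings. arXiv:1809.04723.

\bibitem[HW22]{HW} J. Hahn and D. Wilson. Redshift and multiplication for truncated Brown-Peterson spectra. \emph{Ann. of Math.} 196 (2022), 1277--1351.

\bibitem[Lan70]{landweber} P. S. Landweber. Coherence, flatness and cobordism of classifying spaces. In \emph{Proceedings of the Advanced Study Institute on Algebraic Topology}, Aarhus, 1970.

\bibitem[LS14]{LS} V. A. Lunts and O. M. Schn\"urer. Smoothness of equivariant derived categories. \emph{Proc. Lond. Math. Soc.} 108 (2014), 1226--1276.

\bibitem[Lur17]{HA} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem[Lur18]{SAG} J. Lurie. \emph{Spectral Algebraic Geometry}. 2018.

\bibitem[Mat20]{mathew} A. Mathew. Kaledin's degeneration theorem and topological Hochschild homology. \emph{Geom. Topol.} 24 (2020), 2675--2708.

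\bibitem[Orl92]{orlov} D. O. Orlov. Projective bundles, monoidal transformations, and derived categories of coherent sheaves. \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 56 (1992), 852--862.

\bibitem[Pet23]{petrov} A. Petrov. Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator. arXiv:2302.11389.

\bibitem[Poo04]{poonen} B. Poonen. Bertini theorems over finite fields. \emph{Ann. of Math.} 160 (2004), 1099--1127.

\bibitem[Qui16]{quick} G. Quick. Examples of non-algebraic classes in the Brown-Peterson tower. arXiv:1611.09136.

\bibitem[Qui72]{quillen} D. Quillen. On the cohomology and $K$-theory of the general linear groups over a finite field. \emph{Ann. of Math.} 96 (1972), 552--586.

\bibitem[Rez26]{rezchikov} S. Rezchikov. Noncommutative Cartier formulae. arXiv:2607.05360.

\bibitem[Ser58]{serre58} J.-P. Serre. Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$. In \emph{Symposium internacional de topolog\'ia algebraica}, Mexico City, 1958, 24--53.

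\bibitem[Ser61]{serre61} J.-P. Serre. Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero. \emph{Proc. Nat. Acad. Sci. U.S.A.} 47 (1961), 108--109.

\bibitem[Sza26]{szafarczyk} R. Szafarczyk. An obstruction to lifting schemes to spectral schemes. arXiv:2607.11853.

\bibitem[Tot97]{totaro} B. Totaro. Torsion algebraic cycles and complex cobordism. \emph{J. Amer. Math. Soc.} 10 (1997), 467--493.

\bibitem[Wag25]{wagner} F. Wagner. $q$-de Rham cohomology and topological Hochschild homology over ku. arXiv:2510.06057.

\end{thebibliography}

\end{document}
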